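\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wC}{\widetilde C}

\begin{document}

\title{Moving curves and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the bound of Knutsen--Syzdek--Szemberg and
Bastianelli on the self-intersection of a moving curve on a surface,
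including the case of equality. In place of deformation theory we apply
derivations of $\CC$ to the equation of a single curve. The same device
yields the application to Seshadri constants.
\end{abstract}

\maketitle

\section{Introduction}

If an irreducible curve $C$ moves on a smooth complex projective surface $S$
and keeps a point of multiplicity at least $m$, then its self-intersection
cannot be small. The inequality $C^2\geq m(m-1)$ is due to Ein and Lazarsfeld
\cite{el}, and Xu \cite[Lemma 1]{xu} made it strict for $m\geq2$.

Write $\wC$ for the normalization of $C$ and $\gon(\wC)$ for its
\emph{gonality}, the least degree of a nonconstant rational function on it.
Our aim is a simple proof of the following result of Knutsen, Syzdek and
Szemberg \cite[Theorems A and 2.1]{kss}. For $m\geq 2$ and a very general
point, the inequality was found independently by Bastianelli
\cite[Lemma 2.2]{bas}.

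\begin{thmA}
Let $U\subset\Hilb(S)$ be an irreducible variety of dimension at least $2$
parametrizing reduced and irreducible curves $C_u$, each having a point $x_u$
with $\mult_{x_u}C_u\geq m\geq1$. Then, for general $u\in U$,
\[ C_u^2\geq m(m-1)+\gon(\wC_u). \]
If this is an equality for general $u$, then the general $C_u$ has an
ordinary $m$-fold point at $x_u$ and no singularity elsewhere.
\end{thmA}

The proof in \cite{kss} compares equisingular and equigeneric deformations by
means of their normal sheaves, and concludes with the genus formula. The
shortest earlier route to the inequality known to us refines \cite{el}; see
\cite{bas} and, for a case with $m=2$, the proof of \cite[Theorem 3.2]{ss}.
There one follows the curve and its marked point over a bidisc on which the
Kodaira--Spencer map is injective, shows that the resulting sections of the
normal bundle vanish to order $m-1$ at the marked point, and blows up that
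point to obtain a pencil.

We keep from that argument the idea that two derivatives of the equation span
a pencil. But we fix one curve and differentiate the \emph{coefficients} of its
local equation $f$, using a derivation $D$ of the field $\CC$. Since $D$ acts
on every local ring of $S$, the vanishing statement becomes the Leibniz rule
\[ f\in\mm_y^{e}\quad\Longrightarrow\quad Df\in\mm_y^{e-1}, \]
valid at all points $y$ at once. Counting the zeros of $Df$ on $C$ then gives
the inequality and the case of equality together. No singular point has to be
followed in a family, and there is no Kodaira--Spencer map, equisingular
normal sheaf, blow-up or genus formula. What we need instead is one lemma of
linear algebra and the usual passage from a generic member of a family to a
general one.

The tools themselves are old. Differentiating the equation of a generic curve
to produce adjoint curves belongs to the classical theory of the
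characteristic series, cf.\ Zariski \cite{zar}. Lemma \ref{lem:sections} is
the standard argument relating derivations to fields of definition in
differential algebra, cf.\ \cite{kol}. Our contribution is only the resulting
proof.

Section \ref{sec:A} contains the whole proof of Theorem A. In the remaining
sections we recover by the same method its application \cite[Theorem B]{kss},
which extends results of \cite{hk} and \cite{ss}. The positive integer $\mu_S$
is described in Definition \ref{def:mu}.

\begin{thmB}
Suppose that the Seshadri constant of a big and nef line bundle $L$ at a very
general point $x\in S$ satisfies
\begin{equation}\label{eq:B}
\eps(L;x)<\sqrt{\Big(1-\frac1{4\mu_S}\Big)L^2}.
\end{equation}
Then $S$ has a fibration over a curve whose fiber through a very general point
is a Seshadri curve for $L$ at that point.
\end{thmB}

\section{Derivations and self-intersection of moving curves}\label{sec:A}

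Embed $S$ in $\PP^N$ and fix a countable algebraically closed field
$k\subset\CC$ over which $S$ is defined. By a \emph{derivation} we mean a
derivation $D:\CC\to\CC$ vanishing on $k$. As the characteristic is zero, for
any $t_1,\dots,t_r\in\CC$ algebraically independent over $k$ there are
derivations $D_i$ with $D_it_j=\delta_{ij}$.

Let $D$ act on $\CC[X_0,\dots,X_N]$ through the coefficients. It kills a set of
equations of $S$. By the quotient rule it therefore acts on $\CC(S)$, mapping
each local ring $\OO_{S,y}$ to itself.

Let $C\subset S$ be a reduced and irreducible curve. For a local equation $f$
of $C$ and a regular function $g$ we have
\begin{equation}\label{eq:glue}
D(gf)\equiv g\,Df \pmod f .
\end{equation}
Hence the functions $Df|_C$ glue to a section $s_D$ of the line bundle
$\OO_C(C)$, which depends $\CC$-linearly on $D$. Let $\tr(C)$ be the least
transcendence degree over $k$ of a field $k\subset E\subset\CC$ over which $C$
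is defined.

\begin{lemma}\label{lem:sections}
The sections $s_D$ form a vector space of dimension at least $\tr(C)$.
\end{lemma}

\begin{proof}
Let $I$ be the homogeneous ideal of $C$, and choose monomials $M_j$ forming a
basis of $\CC[X_0,\dots,X_N]/I$. Each monomial $M$ gives a relation
\[ M-\sum\nolimits_j c_{M,j}M_j\in I . \]
These relations span $I$, so among the $c_{M,j}$ there are $r=\tr(C)$ numbers
$t_1,\dots,t_r$ algebraically independent over $k$.

If $s_D=0$, then $D(I)\subset I$ by \eqref{eq:glue}. Applying $D$ to the
relations gives $\sum_j(Dc_{M,j})M_j\in I$, so $D$ kills all $c_{M,j}$, and in
particular $t_1,\dots,t_r$. Thus derivations with $D_it_j=\delta_{ij}$ give
$r$ linearly independent sections.
\end{proof}

We use one fact on local intersection numbers \cite[\S3.3]{ful}:
$(f\cdot g)_y\geq\mult_yf\cdot\mult_yg$, and the inequality is strict if $f$
and $g$ have a common tangent at $y$. A singular point is \emph{ordinary} if it
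has no multiple tangent. Theorem A will follow from a sharper statement about
a single curve.

\begin{thm}\label{thm:single}
Let $C\subset S$ be a reduced and irreducible curve with $\tr(C)\geq2$. Put
$m_y=\mult_yC$ and let $n$ be the number of non-ordinary singular points of
$C$. Then
\begin{equation}\label{eq:single}
C^2\geq\sum_{y\in\Sing C}m_y(m_y-1)+n+\gon(\wC).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:sections} some quotient $\varphi=s_{D_1}/s_{D_2}$ is a
nonconstant rational function on $C$. Take $c\in\CC$ general and put
$D=D_1-cD_2$. The nonzero section $s_D=(\varphi-c)s_{D_2}$ has $C^2$ zeros, a
point $y$ being counted $(f\cdot Df)_y$ times. Among them are
$\deg\varphi\geq\gon(\wC)$ smooth points of $C$ at which $\varphi=c$.

Let $y$ be a singular point and $e=m_y$. From $f\in\mm_y^e$ we get
$Df\in\mm_y^{e-1}$, whence
\begin{equation}\label{eq:local}
(f\cdot Df)_y\geq e(e-1).
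\end{equation}
If $y$ is not ordinary, then $f\in(z^2)+\mm_y^{e+1}$ for some local coordinate
$z$, so $Df\in(z)+\mm_y^{e}$. Then $Df$ either has multiplicity at least $e$ or
shares the tangent $z=0$ with $f$, and \eqref{eq:local} is strict. Adding up
the zeros gives \eqref{eq:single}.
\end{proof}

Call a complex point of an irreducible variety defined over $k$ \emph{generic}
if it lies on no proper closed subvariety defined over $k$. Its affine
coordinates then generate over $k$ a copy of the function field. Since $k$ is
countable, very general points are generic.

\begin{proof}[Proof of Theorem A]
Choose $k$ so that $U$ is also defined over it, and let $u\in U$ be generic. If
$C_u$ is defined over $E\supset k$, then so is the point $u\in\Hilb(S)$. Hence
$\tr(C_u)\geq\dim U\geq2$, and \eqref{eq:single} gives the inequality for
$C_u$. Equality forces $\mult_{x_u}C_u=m$, $\Sing C_u\subset\{x_u\}$ and $n=0$.

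These conclusions spread to general members as usual. The normalization of
$C_u$, a function of least degree on it, the singular points and their tangents
are all defined over a finitely generated $k$-algebra $R\subset\CC$ such that
$u$ gives a dominant morphism from $\Spec R$ to $U$. After inverting an element
of $R$, they specialize to data of the same kind under every $k$-homomorphism
$R\to\CC$, and the image of $\Spec R$ contains a dense open subset of $U$.
\end{proof}

\section{Canonical forms and gonality}

To apply \eqref{eq:single} we need a lower bound for the gonality. Following
\cite{knu}, one calls $K_S$ \emph{birationally $j$-very ample} if there is a
dense open set $V\subset S$ such that every subscheme of $V$ of length $j+1$
imposes independent conditions on $H^0(K_S)$.

\begin{defn}\label{def:mu}
We denote by $\mu_S$ the largest integer $d$ for which one of the following
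holds:
\begin{itemize}
\item[(a)] $K_S$ is birationally $(d-2)$-very ample;
\item[(b)] there is a dominant rational map $\pi:S\dashrightarrow B$ to a
smooth projective curve of gonality $d$;
\item[(c)] $d=2$ and $S$ is not rational.
\end{itemize}
\end{defn}

The definition in \cite{kss} lists only (a) and (b). We add (c), which can only
strengthen Theorem B, so that the value $2$ stated there for nonrational
surfaces is always covered. We enlarge $k$ so that the set $V$ in (a), the map
$\pi$ in (b), and a birational ruling of $S$ if there is one, are defined over
it.

The gonality bound below is essentially \cite[Lemma 3.2]{kss}. Our proof needs
no resolution of a family of curves.

\begin{lemma}\label{lem:gon}
Let $C$ be a reduced and irreducible curve through a generic point $x\in S$.
Then $\tr(C)\geq1$. If $C$ is singular at $x$, then $\tr(C)\geq2$ and
$\gon(\wC)\geq\mu_S$.
\end{lemma}

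\begin{proof}
No curve through $x$ is defined over $k$, so $\tr(C)\geq 1$. Assume that
$x\in\Sing C$. This set is finite, so the coordinates of $x$ are algebraic over
any field of definition of $C$, and $\tr(C)\geq2$. Let $\psi$ be a rational
function on $\wC$ of degree $\ell=\gon(\wC)$. We show that $\ell\geq d$ in each
case of Definition \ref{def:mu}.

(a) Choose $D$ with $s_D\neq0$. By adjunction, each $\omega\in H^0(K_S)$ gives a
rational $1$-form $\eta=\omega|_C\otimes s_D$ on $\wC$. If $z,w$ are local
coordinates at $y\in C$, with $z$ nonconstant on $C$, and
$\omega=h\,dz\wedge dw$, then
\[ \eta=h\,Df\,\frac{dz}{f_w}. \]
We claim that $\eta$ is regular. Let $\nu:\OO_{S,y}\to\CC[[\tau]]$ be the
pull-back to a branch of $C$ at $y$, and let $D$ act on $\CC[[\tau]]$ through
the coefficients. The map $\nu D-D\nu$ satisfies the Leibniz rule and kills
$\CC$, so it has the form $g\mapsto a\,\nu(g_z)+b\,\nu(g_w)$ with
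$a,b\in\CC[[\tau]]$. Taking $g=f$ shows that $Df=af_z+bf_w$ on the branch. As
$f_z\,dz+f_w\,dw=0$ there, we get $\eta=h\,(b\,dz-a\,dw)$, proving the claim.

For general $c$, the zeros $p_1,\dots,p_\ell$ of $\psi-c$ are simple and are
smooth points of $C\cap V$ at which $s_D\neq0$. If $\ell\leq d-1$, some $\omega$
vanishes at $p_2,\dots,p_\ell$ but not at $p_1$. Then $\eta/(\psi-c)$ has exactly
one pole, and it is simple. This contradicts the residue theorem.

(b) The map $\pi$ is smooth at the generic point $x$, where $C$ is singular. So
$C$ is not a component of a fiber, and $\wC$ maps onto $B$. The fibers of $\psi$
push forward to linearly equivalent effective divisors of degree $\ell$ which
cover $B$. Hence $\gon(B)\leq\ell$.

(c) If $\ell=1$, a rational curve passes through a generic point, so $S$ is
uniruled. By Enriques' theorem it is birational to $B\times\PP^1$ for a curve
$B$. The argument of (b) gives $\gon(B)=1$, so $S$ is rational.
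\end{proof}

\section{Examples}

In both examples below \eqref{eq:single} is an equality.

\begin{example}[Tangent sections, cf.\ {\cite[Example 4.4]{kss}}]
Let $S\subset\PP^3$ have degree $d\geq5$ and let $H=0$ be its tangent plane at a
generic point $x$. It cuts out an irreducible curve $C$ with a double point at
$x$. The section $s_D$ is given by the linear form $DH$, which vanishes at $x$.
So the function $\varphi$ in the proof of Theorem \ref{thm:single} is the
projection from $x$, of degree $d-2$. Since $K_S=\OO_S(d-4)$, Lemma
\ref{lem:gon} shows that this is the gonality, and $C^2=2+(d-2)$.
\end{example}

\begin{example}[Cuspidal cubics]
Let $S$ be the blow-up of $\PP^2$ at five general points. Cuspidal plane cubics
depend on seven parameters, so those through the five points give a
two-dimensional family of rational curves on $S$ with $C^2=4$. The right-hand
side of \eqref{eq:single} is $2+1+1$, the middle term coming from the cusp.
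\end{example}

\section{Applications to Seshadri constants}

For a nef line bundle $L$, the \emph{Seshadri constant} $\eps(L;x)$ is the
infimum of the quotients $L\cdot C/\mult_xC$ over the reduced and irreducible
curves $C$ through $x$. A curve attaining it is a \emph{Seshadri curve}. The
numerical step in the following proof is that of \cite{kss}, but one curve
through one point now suffices for it.

\begin{proof}[Proof of Theorem B]
Enlarge $k$ so that $L$ is defined over it. Put $\mu=\mu_S$, let $\alpha$ be the
right-hand side of \eqref{eq:B}, and fix a generic point $x$ with
$\eps(L;x)<\alpha$. Let $C$ be any reduced and irreducible curve with
$m=\mult_xC\geq1$ and $L\cdot C<m\alpha$. By the Hodge index theorem and
$(m-2\mu)^2\geq0$,
\[ C^2\leq\frac{(L\cdot C)^2}{L^2}<m^2-\frac{m^2}{4\mu}\leq m(m-1)+\mu . \]
Theorem \ref{thm:single} and Lemma \ref{lem:gon} exclude $m\geq2$. So $m=1$ and
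$C^2<1$. Some $s_D$ is nonzero because $\tr(C)\geq1$, and therefore $C^2=0$.

In particular all quotients at $x$ below $\alpha$ are nonnegative integers, so
we may take $C$ to be a Seshadri curve. The automorphisms of $\CC$ over $k$
permute the generic points of $S$ transitively and preserve $L$-degrees and
multiplicities. Hence $\eps(L;x')=L\cdot C$ for every generic $x'$.

It remains to recall why $C$ is numerically a fiber. The point
$[C]\in\Hilb(S)$ is not defined over $k$, so it is not isolated. Thus $C$
belongs to a nonconstant family $\{C_t\}$ over a smooth projective curve $T$.
The general members are reduced and irreducible, and distinct ones are disjoint
since $C^2=0$. Summing the $C_t$ over two general fibers of a covering
$T\to\PP^1$, we obtain two disjoint linearly equivalent divisors. They define a
morphism $S\to\PP^1$ contracting every $C_t$. In its Stein factorization all but
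finitely many fibers are smooth and irreducible, so a general $C_t$ is one of
them. The fiber through a very general point $x'$ is therefore a smooth
irreducible curve of $L$-degree $L\cdot C=\eps(L;x')$.
\end{proof}

\end{document}
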